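\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Sharp Interpolatory Estimates between Riesz Transforms and Wavelet Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all exponents with which directional wavelet projections can be
interpolated against a single Riesz transform in $L^p$. For Lipschitz wavelets
with enough decay the projection is dominated by the Riesz transform. This
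removes the logarithm from a theorem of P.~F.~X.~M\"uller and S.~M\"uller. For
slowly decaying systems the best exponent is smaller than the H\"older exponent.
We also settle their problem on wavelets that satisfy decay estimates only.
\end{abstract}

\section{Introduction}

A directional wavelet projection retains the part of a wavelet expansion that
oscillates in prescribed coordinate directions. If $x_i$ is one of them, the
projection of $u$ should be small whenever the Riesz transform $R_iu$ is small.
This paper finds the optimal exponent in that relation, building on \cite{M,LMM,MM}.

Throughout, $n\ge2$, $1<p<\infty$, and functions are real valued. The symbol of
$R_i$ is $-\sqrt{-1}\,\xi_i/|\xi|$. We write $\cS$ for the dyadic cubes of
$\bR^n$, and $\cS_j$ for those of side length $s(Q)=2^{-j}$. The center of $Q$ is
$x_Q$, and $\cA=\{0,1\}^n\setminus\{0\}$. Put
\[
\Omega_Q^s(x)=\Big(1+\frac{|x-x_Q|}{s(Q)}\Big)^{-n-s},\qquad
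\bE_if(x)=\int_{-\infty}^{x_i}f(x_1,\dots,t,\dots,x_n)\,dt .
\]

\subsubsection*{Admissible wavelet systems.}
We adopt the definition of \cite{MM}. Let $0<\alpha\le1$ and $\delta>0$, and
abbreviate
\[ d=n\delta . \]
A system $\{\vp_Q^{(\ve)}:Q\in\cS,\ve\in\cA\}$ is \emph{$(\alpha,\delta)$-admissible}
if the functions $|Q|^{-1/2}\vp_Q^{(\ve)}$ form an orthonormal basis of
$L^2(\bR^n)$ and
\begin{subequations}\label{adm}
\begin{align}
|\vp_Q^{(\ve)}(x)|&\le C\,\Omega_Q^d(x),\label{decay}\\
|\vp_Q^{(\ve)}(x)-\vp_Q^{(\ve)}(y)|&\le C\big(|x-y|/s(Q)\big)^\alpha\,\Omega_Q^d(x)
&&\text{if }|x-y|\le s(Q),\label{holder}\\
|\bE_i\vp_Q^{(\ve)}(x)|&\le C\,s(Q)\,\Omega_Q^d(x)&&\text{if }\ve_i=1.\label{osc}
\end{align}
\end{subequations}
By \eqref{osc}, $\int\vp_Q^{(\ve)}dx_i=0$ when $\ve_i=1$. In particular all
wavelets have mean zero. The system need not consist of dilates and translates
of fixed functions. If it does, that is, if
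$\vp_Q^{(\ve)}(x)=\vp^{(\ve)}(2^jx-k)$ for $Q=2^{-j}(k+[0,1)^n)$, we call it
\emph{stationary}.

\subsubsection*{Directional wavelet projections.}
For $\ve\in\cA$ let
$W^{(\ve)}u=\sum_{Q\in\cS}\la u,\vp_Q^{(\ve)}\ra\vp_Q^{(\ve)}|Q|^{-1}$.
Given $i_0$ with $\ve_{i_0}=1$, we ask for which $0<\theta\le1$ one has
\begin{equation}\label{int}
\|W^{(\ve)}u\|_p\le C\,\|u\|_p^{1-\theta}\,\|R_{i_0}u\|_p^{\theta},\qquad u\in L^p(\bR^n).
\end{equation}
Since $R_{i_0}$ is bounded, the estimate gets stronger as $\theta$ increases.

\paragraph{Review of \cite{M,LMM}.}
S.~M\"uller \cite{M} introduced such estimates, in $L^2$, to prove lower
semicontinuity of separately convex integrals. For the Haar system Lee,
P.~F.~X.~M\"uller and S.~M\"uller \cite{LMM} found the best exponent,
$\theta=\min\{1/2,1-1/p\}$. Lechner \cite{L} treated Haar projections with values
in UMD spaces.

\paragraph{Review of \cite{MM}.}
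Theorem~2.1 of \cite{MM} is the closest earlier result. (We refer to the arXiv
version.) It asserts, for all $\delta>0$, that \eqref{int} holds with
$\theta=\alpha$ if $\alpha<1$, and that
\begin{equation}\label{log}
\|W^{(\ve)}u\|_p\le C\log\Big(1+\frac{\|u\|_p}{\|R_{i_0}u\|_p}\Big)\|R_{i_0}u\|_p
\qquad\text{if }\alpha=1 .
\end{equation}
The authors ask for the best exponents in estimates of this kind. They also pose
the problem of proving \eqref{int} for wavelets with decay and no smoothness.
Their motivation is that such wavelets form unconditional bases of $L^p(\bR)$, by
Gripenberg \cite{G} and Wojtaszczyk \cite{W}.

\paragraph{The present paper} contains three results.
\begin{enumerate}
\item If $\alpha=1$ and $n\delta>1$, the logarithm in \eqref{log} can be deleted:
$\|W^{(\ve)}u\|_p\le C\|R_{i_0}u\|_p$.
\item We find the exact range of exponents for every $\alpha$, $\delta$ and $p$.
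The exponent $\alpha$ is valid precisely when $n\delta>\alpha$.
\item For stationary systems, decay and the necessary cancellation imply
\eqref{int} for some $\theta>0$. For general systems they do not.
\end{enumerate}
The second result also corrects \cite{MM}. Theorem~2.1 there fails as stated if
$n\delta<\alpha$ or $n\delta=\alpha<1$. The proof of Lemma~3.4 in \cite{MM} uses a
H\"older estimate for $\bE_{i_0}\vp_Q^{(\ve)}$ with the weight $\Omega_Q^d$, whereas
\eqref{adm} gives it only with the weight $\Omega_Q^{d-1}$. Our examples show that
this loss is real.

\paragraph{Outlook.}
On the line $n\delta=\alpha$ the estimate with exponent $\alpha$ holds up to a
logarithmic factor and fails without one. We do not determine the best power of
that logarithm. Unlike \cite{MM}, we do not track the dependence of the constants
on $p$.

\section{The Main Results}

\begin{theor}\label{main}
Let $1<p<\infty$, $0<\alpha\le1$, $\delta>0$ and $0<\theta\le1$. The estimate
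\eqref{int} holds for every $(\alpha,\delta)$-admissible system and all $\ve,i_0$
with $\ve_{i_0}=1$ if and only if
\[
\begin{cases}
\theta\le\alpha&\text{when }n\delta>\alpha,\\
\theta<\alpha&\text{when }n\delta=\alpha,\\
\theta\le\alpha\,\dfrac{1+n\delta}{1+\alpha}&\text{when }n\delta<\alpha.
\end{cases}
\]
In this range the constant depends only on $n,p,\alpha,\delta,\theta$ and the
constant in \eqref{adm}.
\end{theor}

The second theorem answers the question about wavelets without smoothness.

\begin{theor}\label{rough}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] Let $\{|Q|^{-1/2}\vp_Q^{(\ve)}\}$ be a stationary orthonormal basis that
satisfies \eqref{decay} for some $\delta>0$. Let $\ve\in\cA$ and $1\le i_0\le n$.
Then \eqref{int} holds for some $\theta>0$ if and only if
$\int\vp^{(\ve)}dx_{i_0}=0$ almost everywhere.
\item[(b)] There is a non-stationary orthonormal basis that satisfies \eqref{decay}
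and \eqref{osc} for every $\delta$ and has the following property. For
$\ve=(1,1,0,\dots,0)$ there are functions $u_m=W^{(\ve)}u_m$ with $\|u_m\|_p=1$ and
$\|R_1u_m\|_p\to0$.
\end{enumerate}
\end{theor}

\subsubsection*{Partial coercivity and factorization.}
Any estimate \eqref{int} gives $\|v\|_p\le C\|R_{i_0}v\|_p$ on the range of
$W^{(\ve)}$. This partial coercivity therefore holds in case (a) above whenever the
line integrals vanish, and it fails in case (b). The exponent $\theta=1$ gives
more. Since $R_{i_0}$ has dense range, it yields a factorization
$W^{(\ve)}=TR_{i_0}$ with $T$ bounded on $L^p$.

\subsubsection*{The Outline of the Proof.}
Theorem~\ref{main} splits into three statements. In the first two the system is
$(\alpha,\delta)$-admissible and $\ve_{i_0}=1$.

\begin{theor}\label{lip}
If $\alpha=1$ and $d>1$, then $\|W^{(\ve)}u\|_p\le C\|R_{i_0}u\|_p$.
\end{theor}

\begin{theor}\label{upper}
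Let $t=\|R_{i_0}u\|_p/\|u\|_p$. Then
\[
\|W^{(\ve)}u\|_p\le C\|u\|_p\cdot
\begin{cases}
t^\alpha&\text{if }\alpha<1\text{ and }d>\alpha,\\
t^\alpha\log^2(2+1/t)&\text{if }d=\alpha,\\
t^{\alpha(1+d)/(1+\alpha)}&\text{if }d<\alpha.
\end{cases}
\]
\end{theor}

\begin{theor}\label{lower}
Let $\ve=(1,1,0,\dots,0)$ and $i_0=1$. For all $\alpha$ and $\delta$ there is an
$(\alpha,\delta)$-admissible system for which \eqref{int} fails for every $p$ and
every $\theta$ outside the range in Theorem~\ref{main}.
\end{theor}

\subsubsection*{The Proof of Theorem \ref{main}.}
Theorems~\ref{lip} and~\ref{upper} give sufficiency, because $t$ is bounded.
Theorem~\ref{lower} gives necessity.\qed

\medskip
Theorem~\ref{upper} follows the Littlewood--Paley scheme of \cite{M,LMM,MM}, with an
additional decomposition in space. For $\alpha=1$ that scheme produces
logarithmically many terms of equal size, so Theorem~\ref{lip} needs another
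argument. We use the completeness and orthogonality of the whole system. The
projections of the coordinate functions onto coarse scales serve as test functions
in a local $T(b)$ argument, in the tradition of Christ \cite{C} and of the solution
of the Kato problem \cite{AHLMT}. They are compared with affine maps as in
Dorronsoro \cite{D} and Jones \cite{J}. The remaining error terms are absorbed by
averaging over many scales.

\paragraph{The organization of the paper:}
Section~\ref{conv} collects convolution estimates and proves Theorem~\ref{upper}.
Section~\ref{dyadic} contains three dyadic lemmas. Sections~\ref{seclip},
\ref{seclower} and~\ref{secrough} prove Theorems~\ref{lip}, \ref{lower}
and~\ref{rough}.

\section{Wavelets and Convolution}\label{conv}

From now on $i_0=1$ and $x=(x_1,x')$. We omit the index $\ve$ when it is fixed.
We write $\la f\ra_Q$ for the mean of $f$ on $Q$, $M$ for the Hardy--Littlewood
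maximal operator, and $M_rf=(M|f|^r)^{1/r}$. Further,
\[
\omega_j^s(x)=2^{jn}(1+2^j|x|)^{-n-s},\qquad
\|(g_j)\|_p=\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p .
\]
For numbers $y=(y_Q)$ put $Sy=(\sum_Qy_Q^21_Q)^{1/2}$.

Let $A_k$ be the multiplier $a(2^{-k}\xi)$, where $a\in C_c^\infty$ is even and equals
$1$ near $0$. Put $\Delta_k=A_k-A_{k-1}$. By $\widetilde\Delta_k$ we denote any
multiplier $b(2^{-k}\xi)$ with a fixed $b\in C_c^\infty(\bR^n\setminus\{0\})$. Thus
\[
\Delta_k=\widetilde\Delta_k\Delta_k\quad\text{and}\quad
\partial_1\Delta_k=2^k\widetilde\Delta_kR_1
\]
for suitable choices of $b$.

We use the following classical facts without comment.
\begin{itemize}
\item The Littlewood--Paley inequality $\|(\widetilde\Delta_kf)\|_p\lesssim\|f\|_p$,
also for $\ell^2$-valued $f$, and its dual.
\item The Fefferman--Stein inequality: $M$ is bounded on $L^p(\ell^q)$ for
$1<p,q<\infty$. The same holds for the maximal operator in the variable $x_1$.
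\item The dyadic martingale square function is bounded on $L^p$ and is of weak
type $(1,1)$.
\end{itemize}

\subsection{Coefficient estimates}

\begin{lemma}\label{coef}
Suppose that $|\vp_Q|\lesssim\Omega_Q^d$, $\int\vp_Q=0$, and
$\|\vp_Q(\cdot+h)-\vp_Q\|_1\lesssim(|h|/s(Q))^s|Q|$ for some $s>0$. Put
$y_Q^\ell=\la\Delta_{j+\ell}u,\vp_Q\ra|Q|^{-1}$ for $Q\in\cS_j$. Then
$\|Sy^\ell\|_p\lesssim2^{-\sigma|\ell|}\|u\|_p$ for some $\sigma>0$. Consequently
\begin{equation}\label{sq}
\big\|S(\la u,\vp_Q\ra|Q|^{-1})\big\|_p\lesssim\|u\|_p,\qquad
\Big\|\sum y_Q\vp_Q\Big\|_p\lesssim\|Sy\|_p .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $s<\min\{d,1\}$. Let $\tau=|Q|^{-1}\widetilde\Delta_{j+\ell}\vp_Q$ and
$x\in Q$. Then $|\tau|\lesssim\omega^d_{\min\{j,j+\ell\}}(x-\cdot)$ and
$\|\tau\|_1\lesssim2^{-s|\ell|}$. The latter bound follows from the $L^1$ modulus of
continuity if $\ell\ge0$, and from $\int\vp_Q=0$ if $\ell<0$. For $1<r<\min\{p,2\}$,
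H\"older's inequality with respect to $|\tau|\,dx$ gives
\[
|y_Q^\ell|=|\la\Delta_{j+\ell}u,\tau\ra|\lesssim2^{-s|\ell|/r'}M_r(\Delta_{j+\ell}u)(x).
\]
This proves the first claim. Summation in $\ell$ and duality give \eqref{sq}.
\end{proof}

The lemma applies to admissible systems. In particular $W$ is bounded on $L^p$.

Let $P_k$ be the orthogonal projection onto the span of all $\vp_Q^{(\ve)}$ with
$s(Q)>2^{-k}$ and $\ve\in\cA$. Its kernel is $p_k=\sum_{j<k}q_j$, where
$q_j(x,y)=\sum_\ve\sum_{Q\in\cS_j}\vp_Q^{(\ve)}(x)\vp_Q^{(\ve)}(y)|Q|^{-1}$.

\begin{lemma}\label{kernel}
If the basis satisfies \eqref{decay} and all wavelets have mean zero, then
$|p_k(x,y)|\lesssim\omega_k^d(x-y)$ and $P_k1=1$. If also \eqref{holder} holds with
$\alpha=1$, and $d>1$, then $|\nabla_xp_k(x,y)|\lesssim2^k\omega_k^d(x-y)$.
\end{lemma}

\begin{proof}
We have $|q_j|\lesssim\omega_j^d(x-y)$, and in the Lipschitz case
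$|\nabla_xq_j|\lesssim2^j\omega_j^d(x-y)$. Summing over $j<k$ gives the bounds for
$|x-y|\le2^{-k}$. Off the diagonal $\sum_{j\in\bZ}q_j$ converges absolutely. Its sum
is zero, since the series represents the identity operator. Hence
$p_k=-\sum_{j\ge k}q_j$ there, which gives the bounds for $|x-y|>2^{-k}$.

Let $\chi\in C_c^\infty$ satisfy $\chi(0)=1$, and put $\chi_R=\chi(\cdot/R)$. Since
$\int q_j\,dy=0$, we have $|\chi_R-P_k\chi_R|\lesssim\sum_{j\ge k}(2^jR)^{-s}$ for
$0<s<\min\{d,1\}$. Let $R\to\infty$.
\end{proof}

\subsection{The Proof of Theorem \ref{upper}}

Put $e_Q=\bE_1\vp_Q$. We also have $e_Q(x)=-\int_{x_1}^\infty\vp_Q(t,x')\,dt$.
Integrating \eqref{holder} along the half-line that leads away from $Q$, we obtain
\begin{equation}\label{eholder}
|e_Q(x)-e_Q(y)|\lesssim s(Q)\big(|x-y|/s(Q)\big)^\alpha\,\Omega_Q^{d-1}(x),
\qquad|x-y|\le s(Q).
\end{equation}

Rescale and translate so that $s(Q)=1$ and $x_Q=0$. Let $\sum_L\chi_L=1$,
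$L=1,2,4,\dots$, be a standard smooth partition of unity with $1+|x|\approx L$ on the
support of $\chi_L$. Put $e^L=\chi_Le_Q$ and
$\vp^L=\partial_1e^L=\chi_L\vp_Q+e_Q\partial_1\chi_L$. Then $\vp_Q=\sum_L\vp^L$. If
$[\,\cdot\,]_\alpha$ denotes the H\"older seminorm, \eqref{adm} and \eqref{eholder} give
\[
|e^L|+|\vp^L|+[\vp^L]_\alpha\lesssim L^{-n-d},\qquad[e^L]_\alpha\lesssim L^{1-n-d}.
\]

Let $\lambda=2^\ell\ge1$. It follows that $|\widetilde\Delta_\ell\vp^L|$ and
$L^{-1}|\widetilde\Delta_\ell e^L|$ are
$\lesssim\lambda^{-\alpha}L^{-n-d}(1+|x|/L)^{-n-1}$. Hence, on $Q$,
\begin{align*}
|\la\Delta_\ell u,\vp^L\ra|&\lesssim L^{-d}\lambda^{-\alpha}M(\Delta_\ell u),\\
|\la\Delta_\ell u,\vp^L\ra|=|\la\partial_1\Delta_\ell u,e^L\ra|
&\lesssim L^{-d}\lambda\min\{1,L\lambda^{-\alpha}\}\,M(\widetilde\Delta_\ell R_1u).
\end{align*}
For $\lambda<1$ both estimates follow from the size bounds alone. Now undo the
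scaling, take square functions for fixed $L$ and $\ell$, and apply \eqref{sq}. This
yields
\[
\|Wu\|_p\lesssim\|u\|_p\sum_LL^{-d}\,\Sigma_L,\qquad
\Sigma_L=\sum_{\lambda\in2^\bZ}\min\{\lambda^{-\alpha},\,t\lambda,\,tL\lambda^{1-\alpha}\}.
\]

We may assume $t\le1$. Put $L_*=t^{-\alpha/(1+\alpha)}$. The first two entries of the
minimum give $\Sigma_L\lesssim1/L_*$. So the terms with $L>L_*$ contribute
$O(L_*^{-1-d})$, which is $O(t^\alpha)$ if $d\ge\alpha$. For $L\le L_*$ we have
\[
\Sigma_L\lesssim(tL)^\alpha\quad\text{if }\alpha<1,\qquad
\Sigma_L\lesssim tL\,(1+\log(L_*/L))\quad\text{if }\alpha=1 .
\]
Since $t^\alpha L_*^{\alpha-d}=L_*^{-1-d}=t^{\alpha(1+d)/(1+\alpha)}$, summation over
$L\le L_*$ gives the three bounds.\qed

\section{Basic Dyadic Operations}\label{dyadic}

Let $\sE_j$ be the conditional expectation onto $\cS_j$, and let $\sE_j^1$ be its
one-dimensional analogue acting in $x_1$. Put $\sD_j=\sE_{j+1}-\sE_j$ and
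$\sD_j^1=\sE_{j+1}^1-\sE_j^1$. Write $S_Qy=(\sum_{K\subseteq Q}y_K^21_K)^{1/2}$.
The first lemma is a standard stopping time principle of John--Str\"omberg type;
compare Lerner \cite{Le}.

\begin{lemma}\label{js}
Let $H\ge0$ and $c>0$. Suppose that for every $Q\in\cS$ the inequality
$S_Qy\le\inf_QH$ holds on a subset of $Q$ of measure at least $c|Q|$. Then
$\|S_Qy\|_p\lesssim\|H1_Q\|_p$ for every $Q$, and $\|Sy\|_p\lesssim\|H\|_p$.
\end{lemma}

\begin{proof}
Put $h_Q=\inf_QH$. Select the maximal dyadic cubes $K\subseteq Q$ with
$\sum_{K\subseteq K'\subseteq Q}y_{K'}^2>h_Q^2$. They miss the subset in the
hypothesis, and $S_Qy\le h_Q1_Q+\sum_KS_Ky$. Iteration gives a family $\mathcal F$ with
$S_Qy\le\sum_{K\in\mathcal F}h_K1_K$ a.e., together with disjoint sets $G_K\subseteq K$
such that $|G_K|\ge c|K|$. For $g\ge0$,
\[
\int g\,S_Qy\lesssim\sum_{K\in\mathcal F}\int_{G_K}H\,Mg\lesssim\|H1_Q\|_p\|g\|_{p'} .
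\]
For the last claim, exhaust each orthant by dyadic cubes.
\end{proof}

\begin{lemma}\label{haar}
Let $0<\gamma<1$, and let $T_j$ have a kernel with
$|t_j(x,y)|\le\omega_j^\gamma(x-y)$. If $\int t_j(x,y)\,dx=0$, then for some $\sigma>0$
\[
\|(\sE_{j-l}T_ja_j)_j\|_p\lesssim2^{-\sigma l}\|(a_j)\|_p,\qquad l\ge0 .
\]
If $\int t_j(x,y)\,dx_1=0$ a.e., the same holds with $\sE^1_{j-l}$ in place of
$\sE_{j-l}$.
\end{lemma}

\begin{proof}
For $x\in Q\in\cS_{j-l}$ the kernel of $\sE_{j-l}T_j$ is
\[
\tau(x,y)=|Q|^{-1}\int_Qt_j(z,y)\,dz=|Q|^{-1}\int(1_Q(z)-1_Q(y))\,t_j(z,y)\,dz .
\]
The second expression gives
$\int|\tau|\,dy\lesssim\int\min\{1,2^{j-l}|h|\}\,\omega_j^\gamma(h)\,dh\lesssim2^{-\gamma l}$.
The first gives $\int|\tau||a|^rdy\lesssim\sE_{j-l}M(|a|^r)$. By H\"older's inequality,
\[
|\sE_{j-l}T_ja|\lesssim2^{-\gamma l/r'}\big(\sE_{j-l}M(|a|^r)\big)^{1/r}.
\]
Take $1<r<\min\{p,2\}$. For $\sE^1_{j-l}$, replace $Q$ by a dyadic interval and $z$ by
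$(z_1,x')$.
\end{proof}

\begin{lemma}\label{twist}
Let $|\rho|\le1$, $F\in C_c^\infty$ and $r>1$. For $K\in\cS_j$ put
$y_K=\la|\sD_j(\rho\,\sE_j^1F)|^2\ra_K^{1/2}$. Then, for all $Q\in\cS$ and $\lambda>0$,
\[
|\{S_Qy>\lambda\}|\lesssim\lambda^{-1}|Q|\,\la|F|^r\ra_Q^{1/r}.
\]
\end{lemma}

\begin{proof}
Let $Q\in\cS_{j_0}$. We work on $Q$ with $j\ge j_0$. Write
$\sE_j^1F=F-\sD_j^1F-\sum_{i>j}\sD_i^1F$ and $h_i=\sD_i^1\rho\cdot\sD_i^1F$. For $i>j$
we have $\sD_j=\sD_j\sE_i^1=\sD_j\sE_i$. Hence
$\sD_j(\rho\,\sD_i^1F)=\sD_jh_i=\sD_j\sE_ih_i$. For $i\le j$ we have $\sD_j\sE_i=0$.
Therefore
\[
\sD_j(\rho\,\sE_j^1F)=\sD_j\Big(\rho F-\sum_{i>j_0}\sE_ih_i\Big)-\sD_j(\rho\,\sD_j^1F).
\]
The function in the large bracket does not depend on $j$. By H\"older's inequality
and the square function estimates in $x_1$, its $L^1(Q)$ norm is
$\lesssim|Q|\la|F|^r\ra_Q^{1/r}$. So the weak type estimate applies to it. The last
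term is $\lesssim\sE_j|\sD_j^1F|$, and the square function of this sequence has
$L^r(Q)$ norm $\lesssim\|F\|_{L^r(Q)}$.
\end{proof}

\section{Proof of Theorem \ref{lip}}\label{seclip}

After decreasing $\delta$ we may assume $1<d<2$. Put $\gamma=(d-1)/2$ and
$\omega_j=\omega_j^\gamma$. In the first three subsections, sums involving $\vp_K$
run over all directions as well. A function $G\ge0$ is \emph{slowly varying at level
$k$} if $\sup_KG\lesssim\inf_KG$ for all $K\in\cS_k$.

By Lemma~\ref{kernel}, $P_k$ acts on Lipschitz functions, and
\begin{equation}\label{jackson}
2^k|f-P_kf|+|\nabla P_kf|\lesssim\|\nabla f\|_\infty .
\end{equation}
Hence $\nabla P_kf\to\nabla f$ weak$^*$ in $L^\infty$ as $k\to\infty$. Define matrix
fields $B_k$, vectors $\mu_K$ and functions $\bar\mu_i$ by
\[
B_k\nu=\nabla P_k(x\cdot\nu)\quad(\nu\in\bR^n),\qquad
\mu_K=\frac1{s(K)|K|}\int x\,\vp_K\,dx,\qquad
\bar\mu_i=\sum_{K\in\cS_i}|\mu_K|\,\Omega_K^\gamma .
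\]
All three are uniformly bounded, and $\bar\mu_i$ is slowly varying at level $i$.
Moreover $B_k\to\Id$ weak$^*$, and
\begin{equation}\label{dB}
(B_{i+1}-B_i)\nu=\sum_{K\in\cS_i}(\mu_K\cdot\nu)\,s(K)\nabla\vp_K,\qquad
|B_{i+1}-B_i|\lesssim\bar\mu_i .
\end{equation}

Fix a vector field $F\in C_c^\infty(\bR^n;\bR^n)$. Put $F_j=\sE_j^1F$ and
$F^*=\sup_j|F_j|$. Then
\begin{equation}\label{dF}
\|F^*\|_p\lesssim\|F\|_p,\qquad\|(F_{j+l}-F_j)_j\|_p\lesssim|l|\,\|F\|_p .
\end{equation}

\subsection{Affine approximation}

For a Lipschitz function $f\in L^2$ put
\[
g_m=\omega_m*|\Delta_m\nabla f|,\qquad
G_kf=\sum_{m\le k}2^{-\gamma(k-m)}g_m,\qquad
\beta_kf=M\Big(\sum_{m\in\bZ}2^{-\gamma|k-m|}g_m\Big).
\]
The function $G_kf$ is slowly varying at level $k$. Since
$|\partial^\nu\Delta_mf|\lesssim2^{m(|\nu|-1)}g_m$ for $|\nu|\le2$, we have
\begin{equation}\label{beta1}
M(G_kf)+2^kM(f-A_kf)\lesssim\beta_kf .
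\end{equation}
The Littlewood--Paley and Fefferman--Stein inequalities give, for $1<q<\infty$,
\begin{equation}\label{beta2}
\Big\|\Big(\sum_{j,k}(\beta_kf_j)^2\Big)^{1/2}\Big\|_q\lesssim\|(\nabla f_j)\|_q .
\end{equation}
With $h=A_kf$ and $G=G_kf$ we also have
\begin{equation}\label{taylor}
\begin{split}
|\nabla h(y)-\nabla h(x)|&+\frac{|h(y)-h(x)-\nabla h(x)\cdot(y-x)|}{|y-x|}\\
&\lesssim(2^k|x-y|)^\gamma\,(G(x)+G(y)).
\end{split}
\end{equation}
Indeed, with $\Delta_mf$ in place of $h$ the left side is
$\lesssim(2^m|x-y|)^\gamma(g_m(x)+g_m(y))$. This follows from Taylor's formula if
$2^m|x-y|\le1$, and from the size bounds otherwise. Now sum over $m\le k$.

\subsection{A local $T(b)$ argument}

\begin{prop}\label{tb}
For $l\ge0$ and $m\in\bZ$,
\begin{align}
\|(\bar\mu_j\,\sE_{j+l}|\Phi|)_j\|_p&\lesssim(1+l)\,\|\Phi\|_p,\qquad\Phi\in L^p,\label{carl}\\
\|(\sD_{j+m}(B_{j+l}^TF_j))_j\|_p&\lesssim(1+l+|m|)^2\,\|F\|_p .\label{mult}
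\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: the test map.} For a map $b$, let $\nabla b$ be the matrix whose columns
are the gradients of its components. If $b,\tilde b:K\to\bR^n$ have Lipschitz
constants $\lesssim1$, then
\begin{equation}\label{det}
|\la\det\nabla b-\det\nabla\tilde b\ra_K|\lesssim s(K)^{-1}\|b-\tilde b\|_{L^\infty(K)} .
\end{equation}
For smooth maps this follows by exchanging one component at a time and integrating by
parts. The general case follows by approximation.

Fix $Q\in\cS_{j_0}$. Let $b_0$ be supported in $3Q$, equal to $x-x_Q$ on $Q$, and of
Lipschitz constant $\lesssim1$. Put $b=P_{j_1}b_0$ with $j_1=j_0+N_0$. By
\eqref{jackson}, $|\nabla b|\lesssim1$ uniformly in $N_0$. By \eqref{jackson} and
\eqref{det} we can fix $N_0$, independently of $Q$, so that
$\la\det\nabla b\ra_Q\ge1/2$. Lemma~\ref{kernel} gives $\|\nabla b\|_2^2\lesssim|Q|$.

The maximal dyadic subcubes of $Q$ on which the mean of $\det\nabla b$ is less than
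$1/4$ leave a fixed proportion of $Q$ uncovered, because $\det\nabla b$ is bounded.
Also $\|(\beta_jb)\|_2^2\lesssim|Q|$ by \eqref{beta2}. Hence there is $E\subseteq Q$ with
$|E|\gtrsim|Q|$ such that, for $x\in E$,
\begin{equation}\label{good}
\sum_j(\beta_jb(x))^2\lesssim1,\qquad
\la\det\nabla b\ra_K\ge\tfrac14\quad\text{whenever }x\in K\subseteq Q,\ K\in\cS .
\end{equation}

\emph{Step 2.} Let $x\in E$ and $x\in K\in\cS_j$ with $j\ge j_1$. We claim that there
is a constant matrix $\Lambda$ with $|\Lambda|\lesssim1$ and
\begin{equation}\label{claim}
|\mu_K|+\|B_j-(\nabla b)\Lambda\|_{L^\infty(K)}\lesssim\beta_jb(x).
\end{equation}
Let $\kappa>0$ be a small constant. If $\beta_jb(x)\ge\kappa$, take $\Lambda=0$.
Otherwise let $\ell$ be the affine Taylor polynomial of $A_jb$ at $x$. Put
$\Gamma=\nabla\ell$, so that $|\Gamma|\lesssim1$. By \eqref{beta1} and \eqref{taylor},
\begin{equation}\label{flat}
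2^j\int\omega_j^d(x-y)\,|b(y)-\ell(y)|\,dy\lesssim\beta_jb(x).
\end{equation}
As $b-\ell$ has Lipschitz constant $\lesssim1$, this implies
$2^j\|b-\ell\|_{L^\infty(K)}\lesssim\kappa^{1/(n+1)}$. For small $\kappa$, \eqref{det}
and \eqref{good} give $\det\Gamma\ge1/8$. Since $P_jb=b$ and $\la b,\vp_K\ra=0$, we have
\[
\nabla b-B_j\Gamma=\nabla P_j(b-\ell),\qquad
\Gamma^T\mu_K=\frac{\la\ell-b,\vp_K\ra}{s(K)|K|}.
\]
Lemma~\ref{kernel} and \eqref{flat} now give \eqref{claim} with $\Lambda=\Gamma^{-1}$.

\emph{Step 3: proof of \eqref{carl}.} By \eqref{good} and \eqref{claim},
$S_Q\mu\lesssim1$ on $E$. Lemma~\ref{js} with constant $H$ gives
$\sum_{K\subseteq Q}|\mu_K|^2|K|\lesssim|Q|$ for every $Q$. We have
$\bar\mu_i^2\lesssim\sum_{K\in\cS_i}|\mu_K|^2\Omega_K^\gamma$. For $i\ge j_0$, the cubes
outside $3Q$ contribute $O(2^{-\gamma(i-j_0)}|Q|)$ to $\int_Q\bar\mu_i^2$. Therefore
\[
\sum_{i\ge j_0-l}\int_Q\bar\mu_i^2\lesssim(1+l)|Q| .
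\]
Put $y_K=\la|\Phi|\ra_K\sup_K\bar\mu_{i-l}$ for $K\in\cS_i$. By Chebyshev's inequality
and the weak type of the dyadic maximal function,
$S_Qy\lesssim(1+l)\la|\Phi|\ra_Q$ on half of $Q$. Lemma~\ref{js} with
$H=C(1+l)M\Phi$ gives \eqref{carl}.

\emph{Step 4: proof of \eqref{mult}.} First let $l=m=0$. Put
$y_K=\la|\sD_j(B_j^TF_j)|^2\ra_K^{1/2}$ for $K\in\cS_j$. Define $y'_K$ in the same way
with $\nabla b$ in place of $B_j$. We always have $y_K\lesssim\la|F|\ra_K$. In the
situation of Step~2, \eqref{claim} gives
\[
y_K\lesssim y'_K+\beta_jb(x)\,\la|F|\ra_K .
\]
Let $1<r<p$. By \eqref{good}, Lemma~\ref{twist} and the weak type of the dyadic maximal
function, $S_Qy\lesssim\la|F|^r\ra_Q^{1/r}$ on half of $E$. Lemma~\ref{js} with
$H=CM_rF$ proves \eqref{mult} for $l=m=0$.

In general, \eqref{dB} gives
\[
|B_{j+l}^TF_j-B_{j+m}^TF_{j+m}|\lesssim|F_j-F_{j+m}|+\sum_i\bar\mu_iF^*,
\]
where $i$ runs between $j+l$ and $j+m$. We have $|\sD_kg|\lesssim\sE_k|g|$. Also
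$\sE_k(\bar\mu_iF^*)\lesssim\sE_k(\bar\mu_i\sE_iF^*)$ if $i\ge k$, and
$\sE_k(\bar\mu_iF^*)\lesssim\bar\mu_i\sE_kF^*$ if $i<k$. Take $k=j+m$ and apply
\eqref{dF} and \eqref{carl}.
\end{proof}

We use \eqref{mult} in the following form. Let $T_j$ have a vector-valued kernel with
$|t_j|+2^{-j}|\nabla_xt_j|\lesssim\omega_j(x-y)$ and $\int t_j\,dx=0$. Then
\begin{equation}\label{mainterm}
\Big|\sum_j\la F_j,B_{j+l}T_ja_j\ra\Big|\le C_l\,\|F\|_p\,\|(a_j)\|_{p'} .
\end{equation}
To see this, expand the $j$-th term as
$\sum_m\la\sD_{j+m}(B_{j+l}^TF_j),\sD_{j+m}T_ja_j\ra$. We have
$\|(\sD_{j+m}T_ja_j)_j\|_{p'}\lesssim2^{-\sigma|m|}\|(a_j)\|_{p'}$. This follows from the
gradient bound if $m\ge0$, and from Lemma~\ref{haar} if $m<0$.

\subsection{A square function estimate for gradients}

For a bounded vector field $\Phi$ with compact support put
\[
z_k(\Phi)(y)=2^{-k}\int\Phi(x)\cdot\nabla_xp_k(x,y)\,dx .
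\]
Then $|z_k(\Phi)|\lesssim\omega_k*|\Phi|$ and
$\la\Phi,\nabla P_kf\ra=2^k\la z_k(\Phi),f\ra$. For $K\in\cS_i$ we have
$\vp_K=P_{i+1}\vp_K$, and so
\begin{equation}\label{zK}
s(K)\,|\la\Phi,\nabla\vp_K\ra|\lesssim|K|\inf_KMz_{i+1}(\Phi).
\end{equation}

\begin{lemma}\label{expand}
Let $f$ be Lipschitz, let $c$ be a bounded vector field, and let $G$ be slowly varying
at level $k$. Suppose that for each $x$ there is a Lipschitz function $f^x$, orthogonal
to all $\vp_K$ with $s(K)\le2^{-k}$, such that for all $y\ne x$
\[
|c(y)-c(x)|+\frac{|f(y)-f^x(y)-c(x)\cdot(y-x)|}{|y-x|}
\lesssim(2^k|x-y|)^\gamma(G(x)+G(y)).
\]
Then $\mathcal E=\nabla(f-P_kf)-(\Id-B_k)c$ satisfies
\[
|\la\Phi,\mathcal E\ra|\lesssim\sum_{i\ge k}2^{-\gamma(i-k)}
\int MG\cdot\big(Mz_{i+1}(\Phi)+\bar\mu_i\,\sE_iM\Phi\big).
\]
\end{lemma}

\begin{proof}
Put $f_K=\la f,\vp_K\ra/(s(K)|K|)$. By weak$^*$ convergence and \eqref{dB},
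\[
\la\Phi,\mathcal E\ra=\sum_{i\ge k}\sum_{K\in\cS_i}
\int\Phi(y)\cdot s(K)\nabla\vp_K(y)\,\big(f_K-\mu_K\cdot c(y)\big)\,dy .
\]
Split the last factor into $f_K-\mu_K\cdot c(x_K)$ and $\mu_K\cdot(c(x_K)-c(y))$.
Integrate the hypothesis at $x=x_K$ against $\vp_K$. Since $d-1-\gamma=\gamma$, we get
\[
|f_K-\mu_K\cdot c(x_K)|\lesssim2^{-\gamma(i-k)}\inf_KMG .
\]
Together with \eqref{zK} this bounds the first part. The second part contributes at
level $i$ at most a constant times
\[
2^{-\gamma(i-k)}\sum_{K\in\cS_i}|\mu_K|\int|\Phi(y)|\,\Omega_K^\gamma(y)\,(G(x_K)+G(y))\,dy .
\]
The functions $G$ and $\bar\mu_i$ are slowly varying at level $i$. So this is
\[
\lesssim2^{-\gamma(i-k)}\int G\,\bar\mu_i\,(\omega_i*|\Phi|+\sE_i|\Phi|),
\]
and the last bracket is $\lesssim\sE_iM\Phi$.
\end{proof}

\begin{prop}\label{grad}
The functions $z_j=z_j(F_j)$ satisfy $\|(z_j)\|_p\lesssim\|F\|_p$.
\end{prop}

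\begin{proof}
Put $Z=\|(z_j)\|_p$. This number is finite. Indeed,
$\|z_j\|_p\lesssim2^{jn/p'}\|F\|_1$, and
$\|z_j\|_p\lesssim2^{-j}\|\operatorname{div}F\|_p+\|F-F_j\|_p=O(2^{-j})$ as $j\to\infty$.
By \eqref{dF},
\begin{equation}\label{shift}
\|(z_{j+l}(F_j)-z_{j+l})_j\|_p\lesssim l\,\|F\|_p,\qquad l\ge0 .
\end{equation}

Let $(a_j)$ be a finite sequence of bounded, compactly supported functions with
$\|(a_j)\|_{p'}=1$. Put $f_j=2^{-j}P_ja_j$. Then $\la z_j,a_j\ra=\la F_j,\nabla f_j\ra$
and $\|(\nabla f_j)\|_{p'}\lesssim1$.

Fix $l\ge1$. Put $k=j+l$, $h=A_kf_j$ and $c=\nabla h$. Because $f_j=P_kf_j$,
\[
\nabla f_j=\nabla P_k(f_j-h)+B_kc-\big[\nabla(h-P_kh)-(\Id-B_k)c\big].
\]
We pair the three terms with $F_j$.
\begin{itemize}
\item By \eqref{beta1}, the first gives $\lesssim\int|z_k(F_j)|\,\beta_kf_j$.
\item The second is covered by \eqref{mainterm}, with $T_j=2^{-j}\nabla A_{j+l}P_j$. The
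kernel bounds for $T_j$ hold with constants depending on $l$.
\item By \eqref{taylor}, the third is covered by Lemma~\ref{expand} for $h$, with
$G=G_kf_j$ and with the constant $h(x)$ as $f^x$.
\end{itemize}
Using \eqref{beta2}, \eqref{carl} and \eqref{shift}, we obtain
\[
\Big|\sum_j\la z_j,a_j\ra\Big|\le C_l\|F\|_p
+C\sum_{m\ge0}2^{-\gamma m}\sum_j\int\beta_{j+l}f_j\cdot Mz_{j+l+m},
\]
where $C$ does not depend on $l$.

The left side does not depend on $l$ either, so we may average over $l=1,\dots,N$. For
fixed $m$, the Cauchy--Schwarz inequality in $(j,l)$ and \eqref{beta2} give
\[
\frac1N\sum_{l=1}^N\sum_j\int\beta_{j+l}f_j\cdot Mz_{j+l+m}
\lesssim\frac1N\Big\|\Big(\sum_{l=1}^N\sum_j(Mz_{j+l+m})^2\Big)^{1/2}\Big\|_p
\lesssim\frac Z{\sqrt N}.
\]
Thus $Z\le C_N\|F\|_p+CN^{-1/2}Z$. A large $N$ finishes the proof.
\end{proof}

\subsection{Estimates for $W^{(\ve)}$}

Now fix $\ve$ with $\ve_1=1$, and put $e_Q=\bE_1\vp_Q$. We show that
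\begin{equation}\label{goal}
\big\|S(\la F,\nabla e_Q\ra|Q|^{-1})\big\|_p\lesssim\|F\|_p .
\end{equation}
This suffices. By Fatou's lemma \eqref{goal} extends to all $F\in L^p$. Let $u$ be a
Schwartz function with spectrum away from the origin, and put $F=-(R_iR_1u)_{i=1}^n$.
Then $\operatorname{div}F=\partial_1u$, so $\la u,\vp_Q\ra=\la F,\nabla e_Q\ra$. Hence
\eqref{sq} and \eqref{goal} give $\|Wu\|_p\lesssim\|R_1u\|_p$, and such $u$ are dense.

Let $(a_Q)$ be finitely supported. Put $a_j=\sum_{Q\in\cS_j}a_Q1_Q$ and assume
$\|(a_j)\|_{p'}=1$. By duality it is enough to prove
$|\sum_Qa_Q\la F,\nabla e_Q\ra|\lesssim\|F\|_p$. Put
\[
\zeta_Q=(x_1-x_{Q,1})\,\vp_Q,\qquad r_Q=\nabla(e_Q+\zeta_Q).
\]
By \eqref{adm} and \eqref{eholder}, $|\nabla e_Q|+|r_Q|\lesssim\Omega_Q^{d-1}$. Since
$e_Q+\zeta_Q=\partial_1((x_1-x_{Q,1})e_Q)$, we have $\int r_Q\,dx_1=0$ a.e. For
$Q\in\cS_j$ write
\begin{equation}\label{three}
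\la F,\nabla e_Q\ra=\la F-F_j,\nabla e_Q\ra+\la F_j,r_Q\ra-\la F_j,\nabla\zeta_Q\ra .
\end{equation}

\paragraph{The first term.}
We have $F-F_j=\sum_{m\ge0}\sD^1_{j+m}F$. As $\partial_1\nabla e_Q=\nabla\vp_Q$, we also
have $|\sD^1_{j+m}\nabla e_Q|\lesssim2^{-m}\Omega_Q^d$. So the total contribution is at
most a constant times
\[
\sum_{m\ge0}2^{-m}\sum_j\int|\sD^1_{j+m}F|\,Ma_j\lesssim\|F\|_p .
\]

\paragraph{The second term.}
Here $F_j=\sum_{m\ge1}\sD^1_{j-m}F$. Let $T_j$ have the kernel
$\sum_{Q\in\cS_j}r_Q(x)1_Q(y)|Q|^{-1}$. By the second part of Lemma~\ref{haar}, the
contribution is
\[
\sum_{m\ge1}\sum_j\la\sD^1_{j-m}F,\sE^1_{j-m+1}T_ja_j\ra=O(\|F\|_p).
\]

\paragraph{The third term.}
Put $f_j=\sum_{Q\in\cS_j}a_Q\vp_Q$ and $g_j=\sum_{Q\in\cS_j}a_Q\zeta_Q$. Let $k=j+1$,
$c=(f_j,0,\dots,0)$ and $G=\omega_j*|a_j|$. Then
\[
2^k|g_j|\lesssim G,\qquad|f_j(y)-f_j(x)|\lesssim(2^k|x-y|)^\gamma(G(x)+G(y)).
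\]
The function $f^x=\sum_{Q\in\cS_j}a_Q(x_1-x_{Q,1})\vp_Q$ is orthogonal to all finer
wavelets, and
\[
g_j(y)-f^x(y)-c(x)\cdot(y-x)=(y_1-x_1)(f_j(y)-f_j(x)).
\]
So Lemma~\ref{expand} applies to $g_j$. With the corresponding error $\mathcal E$,
\[
\la F_j,\nabla g_j\ra=2^k\la z_k(F_j),g_j\ra+\la F_j,\mathcal E\ra-\la F_j,B_kc\ra+\la F_j,c\ra .
\]
Sum over $j$. The first two sums are $O(\|F\|_p)$ by Proposition~\ref{grad},
Lemma~\ref{expand}, \eqref{shift} and \eqref{carl}. The third is $O(\|F\|_p)$ by
\eqref{mainterm}. The fourth is estimated like the second term of \eqref{three}, since
$\int\vp_Q\,dx_1=0$. This proves \eqref{goal} and Theorem~\ref{lip}.\qed

\section{Proof of Theorem \ref{lower}}\label{seclower}

Put $\ve=(1,1,0,\dots,0)$ and $\ve'=(0,1,0,\dots,0)$. We estimate $R_1u$ through the
identity $R_1u=R_2\partial_1\bE_2u$, which gives
\begin{equation}\label{riesz}
\|R_1u\|_p\lesssim\|\partial_1\bE_2u\|_p .
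\end{equation}

\subsection{A system with exact H\"older exponent $\alpha$}

We define a function $w$ on $\bR$ through its increments $w_I$ over dyadic intervals.
Let $w_I=1$ if $|I|=1/2$. If $|w_I|\ge2|I|^\alpha$, give both halves of $I$ the
increment $w_I/2$. Otherwise give them $2w_I$ and $-w_I$. By induction,
$|I|^\alpha\le|w_I|\le8|I|^\alpha$ for $|I|\le1/2$. Thus $w$ is $\alpha$-H\"older on unit
intervals, and
\begin{equation}\label{var}
\int_I|w-c|^2\gtrsim|I|^{1+2\alpha}\qquad\text{for all constants }c .
\end{equation}

Suppose that $f=c_1+c_2w$ on such an interval $I$, and let $\lambda\ge1/|I|$ be a power
of $2$. On each dyadic $I'\subseteq I$ of length $1/\lambda$ put
$v=\operatorname{sign}(c_2)\lambda^\alpha(w-\la w\ra_{I'})$, and put $v=0$ off $I$. Then
\begin{equation}\label{test}
|v|\lesssim1_I,\qquad\Big|\int_{-\infty}^xv\Big|\lesssim\lambda^{-1}1_I(x),\qquad
\int vf\gtrsim|c_2|\,\lambda^{-\alpha}|I| .
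\end{equation}

We define nested spaces $V_j\subset L^2(\bR)$.
\begin{itemize}
\item For $j\ge1$, $V_j$ consists of the continuous functions that are affine functions
of $w$ on each dyadic interval of length $2^{-j}$.
\item $V_0$ consists of the $f\in V_1$ that are constant on each $[k,k+\frac12]$, $k\in\bZ$.
\item For $j<0$, $V_j$ consists of the $f\in V_0$ whose restriction to $\bZ$ is affine on
each closed dyadic interval of length $2^{-j}$.
\end{itemize}
An element of $V_j$ is determined by its values on $2^{-j}\bZ$. The nodal basis
functions $\eta_{j,k}$ are supported on two adjacent intervals and have sum $1$. They
satisfy $|\eta_{j,k}(x)-\eta_{j,k}(y)|\lesssim(2^j|x-y|)^\alpha$. Hence
$\|f\|_2^2\approx2^{-j}\sum_k|f(2^{-j}k)|^2$ on $V_j$. The union of the $V_j$ is dense
and their intersection is trivial.

Interpolation on $2^{-j}\bZ$ is a uniformly bounded projection of $V_{j+1}$ onto $V_j$.
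So the orthogonal projections of the $\eta_{j+1,2k+1}$ onto $V_{j+1}\ominus V_j$ form,
after normalization, a Riesz basis of that space, uniformly in $j$.

We orthonormalize these bases as in \cite{AH}, using the following known fact
\cite{Ja,AH}. If a bounded, positive, boundedly invertible matrix on $\ell^2(\bZ)$ decays
exponentially off the diagonal, then so do its inverse and its inverse square root,
with constants depending only on these data. We obtain orthonormal scaling functions in
$V_j$ and wavelets in $V_{j+1}\ominus V_j$. They decay exponentially and satisfy the
corresponding H\"older estimates of order $\alpha$. The wavelets have mean zero, since
$\sum_k\eta_{j,k}=1$.

We use this system in the variable $x_2$. In the other variables we use Meyer's
Schwartz functions $\phi,\psi$ \cite{Me}. Recall that $\hat\phi=1$ on
$|\xi|\le\frac{2\pi}3$, that $\hat\phi=0$ on $|\xi|\ge\frac{4\pi}3$, and that $\hat\psi$ is
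supported in $\frac{2\pi}3\le|\xi|\le\frac{8\pi}3$. The usual tensor products form a
system $\{\vp_Q^{(\nu),0}:\nu\in\cA\}$ that is $(\alpha,\delta)$-admissible for every
$\delta$.

Let $Q=[0,1)^n$. The $x_2$-factor of $\vp_Q^{(\ve),0}$ equals $c_1+c_2w$ with $c_2\ne0$ on
some dyadic interval of length $1/2$. Replace this factor by the function $v$ from
\eqref{test}, and call the result $u$. Then $\|u\|_p\lesssim1$ and
$\|R_1u\|_p\lesssim\lambda^{-1}$, while
$\|Wu\|_p\gtrsim\la u,\vp_Q^{(\ve),0}\ra\gtrsim\lambda^{-\alpha}$. Hence \eqref{int} forces
$\theta\le\alpha$. This settles the case $d>\alpha$.

\subsection{A rotation depending on $x_1$}

For $d\le\alpha$ we modify the system twice. The first modification produces functions
whose average in $x_1$ lives only at high frequencies in $x_2$.

Fix a large integer $N$, and let $m\ge N+5$. Consider the dyadic intervals $K$ of length
$2^{N-m}$ that lie in $[k,k+\frac12]$ for some integer $k\in[2^m,2^{m+1})$. Let $Z_K$ be
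the space of functions in $V_m$ that are supported in $K$ and have mean zero. Its
dimension is $2^N-2$. Let $\Pi_K$ be the orthogonal projection onto $Z_K$, and let $J_K$
be an orthogonal map of $Z_K$ with $J_K^2=-\Id$. Put $\Pi_m=\sum_K\Pi_K$ and
$J_m=\sum_KJ_K\Pi_K$. Both operators annihilate $V_0$.

Let $w'\in Z_K$ agree with $w-c$ at the interior nodes of $K$, where $c$ is chosen to
make the mean zero. Then $w'=w-c$ on $K$, except on the two outer subintervals of length
$2^{-m}$. Both functions are $O(|K|^\alpha)$ on $K$. For large $N$, \eqref{var} gives
$\la w,w'\ra\gtrsim|K|^{1+2\alpha}$. Thus
\[
\|J_K\Pi_Kw\|_2=\|\Pi_Kw\|_2\gtrsim|K|^{\alpha+1/2}.
\]
We now fix $N$ and let constants depend on it. The function $J_K\Pi_Kw$ vanishes at the
ends of $K$. So it equals $c_1+c_2w$ with $|c_2|\gtrsim1$ on one of the $2^N$
subintervals.

Write $\eta_k=\eta_{1,2k+1}$. This function equals $w-w(k)$ on $[k,k+\frac12]$. Apply
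\eqref{test} in every $K$ and add the results. For each dyadic $\lambda\ge2^m$ we obtain
a function $v_\lambda$ such that
\begin{equation}\label{vl}
|v_\lambda(x)|+\lambda\Big|\int_{-\infty}^xv_\lambda\Big|\lesssim1_{[2^m,2^{m+1}]}(x),\qquad
\int v_\lambda\,J_m\eta_k\gtrsim\lambda^{-\alpha}\quad(2^m\le k<2^{m+1}).
\end{equation}

Let $\mathbf P_m$ be the orthogonal projection onto the span of the functions
$\phi(2^m\cdot-k)$. Let $\mathbf C_m$ and $\mathbf S_m$ multiply $\phi(2^m\cdot-k)$ by
$\cos(2^{-m}k)$ and $\sin(2^{-m}k)$, and let them vanish on the kernel of $\mathbf P_m$.
On functions with spectrum in $[-10,10]$ they act as multiplication by $\cos x_1$ and
$\sin x_1$. Define
\[
U=\Id+\sum_m\big[(\mathbf C_m-\mathbf P_m)\otimes\Pi_m+\mathbf S_m\otimes J_m\big]
\otimes\mathbf P_m^{\otimes(n-2)} .
\]
This is a direct sum of rotations and of the identity, so it is orthogonal on
$L^2(\bR^n)$.

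\begin{lemma}\label{rot}
The system $\vp_Q^{(\nu)}=U\vp_Q^{(\nu),0}$ is $(\alpha,\delta)$-admissible for every
$\delta$.
\end{lemma}

\begin{proof}
Let $Q\in\cS_j$ and $\vp_Q^{(\nu),0}=f_1\otimes f_2\otimes f''$. If $j<0$, then
$f_2\in V_0$ and $U$ changes nothing. Let $j\ge0$. The terms with $m\le j$ vanish,
because one of the factors is a wavelet of level $j$. For $m>j$ the projections
$\mathbf P_m$ fix $f_1$ and $f''$.

On each $K$, the functions $\Pi_mf_2$ and $J_mf_2$ are bounded by a constant times the
oscillation of $f_2$ on $K$. This is $O(2^{(j-m)\alpha})$ times a factor that decays
exponentially at scale $2^{-j}$. They belong to $V_m$, vanish at the ends of $K$, and
have mean zero on $K$. Hence they satisfy the size, H\"older and primitive estimates of
level $j$. For different $m$ their supports are disjoint.

The coefficients of $f_1$ with respect to the $\phi(2^m\cdot-k)$ decay rapidly at scale
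$2^{-j}$. Their consecutive differences gain a factor $2^{j-m}$. The same is true after
multiplication by $\cos(2^{-m}k)$ or $\sin(2^{-m}k)$. Since $\sum_k\phi(\cdot-k)=1$, the
functions $\mathbf C_mf_1$, $\mathbf S_mf_1$ and $2^{-j}$ times their derivatives decay
rapidly at scale $2^{-j}$, uniformly in $m$.

Finally, $\sum_k\cos(2^{-m}k)\phi(2^mx-k)=\cos x$. Therefore
$\int\mathbf C_mf_1=\int f_1\cos x$, and likewise $\int\mathbf S_mf_1=\int f_1\sin x$. Both
integrals vanish if $f_1$ is a wavelet, because $2^j\cdot2\pi/3>1$. This gives
\eqref{osc} for $i=1$. For $i\ge3$ the condition is inherited from $f''$.
\end{proof}

\subsection{A perturbation with long tails}

Let $X$ and $X'$ be the closed spans of the $\vp_Q^{(\ve)}$ and of the $\vp_Q^{(\ve')}$,
$Q\in\cS_0$. Elements of $X$ have spectrum in $|\xi_1|\ge2\pi/3-1>1$. Fix a Schwartz
function $g\ge0$ that is positive on $[-2,2]$ and has spectrum in
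$[-\frac1{10},\frac1{10}]$.

Let $Q=k+[0,1)^n$ with $2^m\le k_2<2^{m+1}$, and let $L$ be a power of $2$ with
$4\le L\le2^{m\alpha}$. Let $I$ be the dyadic interval of length $L$ that contains $k_2$.
Let $\Psi$ be the projection of $\sum_{l\in I\cap\bZ}\eta_l$ onto $V_1\ominus V_0$. Then
$J_m\Psi=\sum_{l\in I\cap\bZ}J_m\eta_l$, and $|J_m\Psi|\lesssim2^{-m\alpha}\le1/L$. Put
\[
G(x_1)=g\Big(\frac{x_1-k_1}L\Big)\cos\frac{x_1}L,\qquad
G''=\prod_{i\ge3}g\Big(\frac{x_i-k_i}L\Big),
\]
and $h_{Q,L}=U\big[(G\sin)\otimes\Psi\otimes G''\big]$. The spectra of $G\sin$ and of the
factors of $G''$ lie in $|\xi|\le2\pi/3$. Hence $h_{Q,L}\in X'$. Explicitly,
\begin{equation}\label{h}
h_{Q,L}=G(x_1)\sin x_1\,\big[\Psi+(\cos x_1-1)\Pi_m\Psi+\sin x_1\,J_m\Psi\big](x_2)\,G'' .
\end{equation}
This equals $\frac12G\otimes J_m\Psi\otimes G''$ plus terms with spectrum in
$|\xi_1|\ge0.7$. The spectrum of $G$ lies in $0.9/L\le|\xi_1|\le1.1/L$. So $\bE_1$ costs a
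factor $L$ on the first term, and the bound $|J_m\Psi|\lesssim1/L$ compensates for it. It
follows that $h_{Q,L}$, its local H\"older seminorm, $\bE_1h_{Q,L}$ and $\bE_2h_{Q,L}$ are
all $\lesssim(1+|x-k|/L)^{-n-d-1}$. Put
\[
f_Q=\sum_{4\le L\le2^{m\alpha}}L^{-n-d}\,h_{Q,L},
\]
and put $f_Q=0$ for the remaining $Q\in\cS_0$. Then $f_Q\in X'$ satisfies \eqref{decay},
\eqref{holder}, and \eqref{osc} for $i=1,2$.

Let $\kappa>0$ be small. Define $\mathbf A\vp_Q^{(\ve)}=\kappa f_Q$ for $Q\in\cS_0$, and
$\mathbf A=0$ on $X^\perp$. Put $T=\mathbf A-\mathbf A^*$ and $O=e^T$. The operator $O$ is
orthogonal and equals the identity on $(X\oplus X')^\perp$.

In the wavelet basis of $X\oplus X'$, the entries of $T$ are
$\lesssim\kappa(1+|k-k'|)^{-n-d}$. Matrices with this decay form a Banach algebra that
acts boundedly on $\ell^p$. Write $O-\Id=T\sum_{l\ge0}T^l/(l+1)!$. We see that $O$ changes
each basis element of $X\oplus X'$ by a combination of the $f_{Q'}$ and the
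$\vp_{Q'}^{(\ve)}$, $Q'\in\cS_0$, whose coefficients have the same decay. Therefore the
system $\{O\vp_Q^{(\nu)}\}$ is $(\alpha,\delta)$-admissible. This is our example, and $W$
now denotes its projection in direction $\ve$.

If $u\perp X$, the $X$-component of $O^*u$ is
\[
\sum_{l\ge0}\frac{(-\mathbf A^*\mathbf A)^l}{(2l+1)!}\,\mathbf A^*u .
\]
For small $\kappa$ the series of matrices is invertible on every $\ell^p$. Hence
\begin{equation}\label{low}
\|Wu\|_p\gtrsim\|(\la u,O\vp_Q^{(\ve)}\ra)_{Q\in\cS_0}\|_{\ell^p}
\gtrsim\|(\la u,f_Q\ra)_{Q\in\cS_0}\|_{\ell^p}.
\end{equation}

\subsection{The test functions}

Fix a large $m$. For dyadic $L\in[4,2^{m\alpha}]$ choose $c_L\ge0$ and a dyadic
$\lambda_L\ge2^m$. With the functions from \eqref{vl}, put
\[
u=2^{-mn/p}\prod_{i\ne2}g(2^{-m}x_i)\sum_Lc_L\cos\frac{x_1}L\;v_{\lambda_L}(x_2).
\]
The $L$-th term has spectrum in $0.9/L\le|\xi_1|\le1.1/L$. In particular $u\perp X$. The
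Littlewood--Paley inequality in $x_1$ and \eqref{riesz} give
\[
\|u\|_p\lesssim\Big(\sum_Lc_L^2\Big)^{1/2},\qquad
\|R_1u\|_p\lesssim\Big(\sum_L\frac{c_L^2}{L^2\lambda_L^2}\Big)^{1/2}.
\]

Let $2^m\le k_2<2^{m+1}$ and $|k_i|\le2^m$ for $i\ne2$. By the location of the spectra,
$h_{Q,L}$ is orthogonal to all terms of $u$ but the $L$-th, and only the part
$\frac12G\otimes J_m\Psi\otimes G''$ of \eqref{h} contributes. The integrands in the
variables $x_i$, $i\ne2$, are nonnegative. So \eqref{vl} gives
$\la u,h_{Q,L}\ra\gtrsim2^{-mn/p}c_LL^n\lambda_L^{-\alpha}$. There are at least $2^{mn}$ such
cubes, and \eqref{low} yields
\[
\|Wu\|_p\gtrsim\sum_Lc_L\,L^{-d}\lambda_L^{-\alpha}.
\]
Three choices finish the proof as $m\to\infty$.
\begin{enumerate}
\item Let $d<\alpha$. Use a single $L\approx2^{m\alpha}$, with $c_L=1$ and $\lambda_L=2^m$.
Then \eqref{int} implies $L^{-1-d}\lesssim L^{-\theta(1+1/\alpha)}$. Hence
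$\theta\le\alpha(1+d)/(1+\alpha)$.
\item Let $d=\alpha<1$. Use all $L$, with $c_L=1$ and $\lambda_L=4^m/L$. Then
$\|Wu\|_p\gtrsim m\,4^{-m\alpha}$, while $\|u\|_p\lesssim\sqrt m$ and
$\|R_1u\|_p\lesssim\sqrt m\,4^{-m}$. So \eqref{int} fails for $\theta\ge\alpha$.
\item Let $d=\alpha=1$. Use all $L$, with $c_L=L$ and $\lambda_L=2^m$. Then
$\|Wu\|_p\gtrsim m\,2^{-m}$, while $\|R_1u\|_p\lesssim\sqrt m\,2^{-m}$. So \eqref{int} fails
for $\theta=1$.\qed
\end{enumerate}

\section{Proof of Theorem \ref{rough}}\label{secrough}

\subsection{Decay implies regularity}

For refinable functions, regularity statements of the following kind are classically
derived from spectral properties of the refinement equation; see Villemoes \cite{V} and
Cohen and Daubechies \cite{CD}. The argument below works directly with the kernels $p_k$
and needs no multiresolution analysis.

\begin{prop}\label{reg}
Under the hypotheses of Theorem~\ref{rough}(a), all $\vp^{(\ve)}$ have mean zero. Moreover
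\[
\varrho(t)=\max_\ve\sup_{|h|\le t}\|\vp^{(\ve)}(\cdot+h)-\vp^{(\ve)}\|_1
\]
satisfies $\varrho(t)\lesssim t^s$ for some $s>0$.
\end{prop}

\begin{proof}
Suppose that $\int\vp^{(\ve)}\ne0$. Then the cubes $Q\in\cS_j$ inside $[\frac14,\frac34]^n$
contribute a fixed positive amount to Parseval's sum for $1_{[0,1]^n}$, for every large
$j$. This is impossible. So Lemma~\ref{kernel} applies.

Let $K\in\cS_k$ and $|h|\le2^{-k-N}$. From $p_k=\sum_{j<k}q_j$ we get, for a.e.\ $y$,
\[
\int_K|p_k(x+h,y)-p_k(x,y)|\,dx\lesssim\epsilon_N:=\sum_{l\ge1}\min\{2^{-ln},\varrho(2^{-l-N})\}.
\]
Translation is continuous in $L^1$, so $\epsilon_N\to0$. If $y\in K+2^{-k}\nu$ with
$\nu\in\bZ^n$, Lemma~\ref{kernel} also bounds the integral by $C(1+|\nu|)^{-n-d}$.

Let $k\ge1$ and $\vp=\vp^{(\ve)}$. Since $P_k\vp=\vp$ and $P_k1=1$, we have for a.e.\ $x\in K$
\[
\vp(x+h)-\vp(x)=\int\big(p_k(x+h,y)-p_k(x,y)\big)\big(\vp(y)-\la\vp\ra_K\big)\,dy .
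\]
Put $b_\nu=\sqrt n\,(1+|\nu|)$. Then
$\sum_{K\in\cS_k}\int_{K+2^{-k}\nu}|\vp-\la\vp\ra_K|\le2^n\varrho(2^{-k}b_\nu)$. Therefore
\begin{equation}\label{rec}
\varrho(2^{-k-N})\le C\sum_\nu\min\{\epsilon_N,(1+|\nu|)^{-n-d}\}\,\varrho(2^{-k}b_\nu).
\end{equation}

By dominated convergence we can choose $N$ so that
\[
C\sum_\nu\min\{\epsilon_N,(1+|\nu|)^{-n-d}\}\,b_\nu^{d/2}\le\tfrac14 .
\]
Put $s=\min\{d/2,1/(N+1)\}$. For $0<t_0<1$ the number
$\Lambda=\sup_{t\ge t_0}t^{-s}\varrho(t)$ is finite. If $t_0\le t\le2^{-N-1}$, choose $k\ge1$
with $2^{-k-N-1}<t\le2^{-k-N}$. Then \eqref{rec} gives $t^{-s}\varrho(t)\le\Lambda/2$. For
$t>2^{-N-1}$ we have $t^{-s}\varrho(t)\le2\sup\varrho$. Hence $\Lambda\le2\sup\varrho$ for
every $t_0$.
\end{proof}

\subsection{The Proof of Theorem \ref{rough}(a)}

By Proposition~\ref{reg}, Lemma~\ref{coef} applies to $\vp=\vp^{(\ve)}$. In particular $W$
is bounded on $L^p$.

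Assume that $\int\vp\,dx_1=0$ a.e. For $L\ge1$ put
\[
\vp'(x)=1_{[-L,L]^n}(x)\Big(\vp(x)-\frac1{2L}\int_{-L}^L\vp(t,x')\,dt\Big).
\]
By cancellation and decay, the average in this formula is $O(L^{-n-d})$. So $\vp-\vp'$
has a radially decreasing majorant with integral $O(L^{-d})$. Also $\bE_1\vp'$ is bounded
independently of $L$ and is supported in $[-L,L]^n$. We integrate by parts in the term
containing $\vp'$. For $Q\in\cS_j$ this gives, on $Q$,
\[
|y_Q^\ell|\lesssim L^{-d}M(\Delta_{j+\ell}u)+L^n2^\ell M(\widetilde\Delta_{j+\ell}R_1u).
\]
Use this with $L=2^m$ for $|\ell|\le m$, and use Lemma~\ref{coef} for $|\ell|>m$. We obtain
\[
\|Wu\|_p\lesssim(2^{-\sigma m}+m2^{-dm})\,\|u\|_p+2^{(n+1)m}\|R_1u\|_p,\qquad m\ge1 .
\]
Optimizing in $m$ gives \eqref{int} with some $\theta>0$.

Conversely, assume \eqref{int}, and put $\bar\vp=\int\vp\,dx_1$. Let $f$ be a Schwartz
function on $\bR^{n-1}$ with spectrum away from the origin. Then
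$f=\sum_{i\ge2}\partial_if_i$ with Schwartz functions $f_i$. Put $u=e^{-x_1^2/L^2}f(x')$.
We have $\|u\|_p\lesssim L^{1/p}$ and, as in \eqref{riesz}, $\|R_1u\|_p\lesssim L^{1/p-1}$.

For $Q=(k,0)+[0,1)^n$ with $|k|\le L$ we have
$\la u,\vp_Q\ra=e^{-k^2/L^2}\la f,\bar\vp\ra+o(1)$, uniformly in $k$ as $L\to\infty$. Thus
\[
\|Wu\|_p\gtrsim L^{1/p}\big(|\la f,\bar\vp\ra|-o(1)\big),
\]
and \eqref{int} forces $\la f,\bar\vp\ra=0$. Since $f$ is arbitrary and $\bar\vp\in L^1$, we
conclude that $\bar\vp=0$.\qed

\subsection{The Proof of Theorem \ref{rough}(b)}

Define a measure preserving map $\pi$ of $\bR$ by permuting binary digits:
\[
\pi(m+0.b_1b_2\dots)=m+0.b_mb_1\dots b_{m-1}b_{m+1}\dots,\qquad m=2,3,\dots,
\]
and $\pi(x)=x$ for $x<2$. Suppose that a dyadic interval $I\subset[m,m+1)$ is given by the
digits $c_1\dots c_j$ with $1\le j\le m$. Then we let $I'\subset[m,m+1)$ be given by
$c_2\dots c_jc_1$. For every other dyadic interval $I$, the set $\pi^{-1}I$ is itself a
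dyadic interval, and we call it $I'$. The map $I\mapsto I'$ is a length preserving
bijection, and $\pi^{-1}I$ lies in the parent of $I'$.

For $Q=I_1\times\dots\times I_n$ let $Q'$ arise by replacing $I_2$ with $I_2'$. With the
$L^\infty$-normalized Haar functions $h_Q^{(\nu)}$, put
\[
\vp_{Q'}^{(\nu)}(x)=h_Q^{(\nu)}(x_1,\pi(x_2),x_3,\dots,x_n).
\]
After normalization these functions form an orthonormal basis. Each is bounded by $1$, is
supported in the parent of $Q'$, and has vanishing integrals in $x_i$ when $\nu_i=1$. So
\eqref{decay} and \eqref{osc} hold for every $\delta$.

Let $u_m=\vp_Q^{(\ve)}$ for $Q=[0,1)\times[m,m+1)\times[0,1)^{n-2}$. Then $W^{(\ve)}u_m=u_m$
and $\|u_m\|_p=1$. The $x_2$-factor of $u_m$ is the $m$-th Rademacher function on
$[m,m+1)$, whose primitive is bounded by $2^{-m}$. Approximate the $x_1$-factor in $L^p$ by
a smooth function with compact support, and apply \eqref{riesz}. This gives
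$\|R_1u_m\|_p\to0$.\qed

\end{document}
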